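\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ord}{\operatorname{ord}}

\title{Logarithmic Conditions for Boundary Two-Point Functions\\ of Arbitrary Kac Fields in the $c_{p,q}$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the null-vector equation for the two-point function $\langle\Phi_h\Phi_{r,s}\rangle$ on the upper half-plane has logarithmic solutions. The answer covers every $c_{p,q}$ model, every Kac field $\Phi_{r,s}$ and every weight $h$. It consists of necessary and sufficient conditions in closed form, for the bulk limit and for the boundary limit, and it extends the known conditions for $\Phi_{1,2}$. For $r\le q$ and $s\le p$ we also find the complete Jordan structure of the solutions, locate all squared logarithms, and compute their coefficients.
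\end{abstract}

\section{Introduction}

A conformal field theory (CFT) is called logarithmic when $L_0$ cannot be diagonalised \cite{Gurarie}. A Jordan cell of rank $n$,
\begin{equation}
(L_0-\Delta)\psi_1=0,\qquad (L_0-\Delta)\psi_i=\psi_{i-1}\quad(i=2,\dots,n),
\end{equation}
shows up in four-point functions through powers of a logarithm up to $\ln^{n-1}x$. If one of the four fields is degenerate, the function obeys a linear differential equation \cite{BPZ}. One can then ask which Jordan cells that equation allows.

With a boundary, the question already arises for two-point functions. Kogan and Wheater studied examples and related the logarithms to boundary operators \cite{KW}. Ishimoto treated $\langle\Phi_{a,b}\Phi_{1,2}\rangle$ in the $c_{p,q}$ models, where the equation is hypergeometric \cite{Ishimoto}. Assuming $q/p\notin\Z$ and $q(1\pm b)/p\notin\Z$, he showed that there is a logarithm in the bulk limit exactly when $bq/p\in\Z$. It is accompanied by one in the boundary limit exactly when $q/p\in\frac12+\Z$.

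Much has been learnt since. Cells of rank three were found in computed fusion products and conjectured in general \cite{EF}, and they have been constructed for the triplet algebras \cite{Nakano}. McRae and Sopin determined when the fusion of $\Phi_{1,2}$ or $\Phi_{2,1}$ with a Kac module is logarithmic \cite{MS}. Logarithms have been analysed for systems of second-order equations \cite{FK} and for a third-order equation of percolation \cite{GV}. They have also been obtained by limiting procedures \cite{VJS,SV}. Closest to the present work, Nivesvivat and Ribault derived cells of rank two and three, with their couplings, from degenerate fields with arbitrary indices \cite{NR}. Their derivation is at generic central charge, where a Verma module has at most one null vector. At $c_{p,q}$, poles of the conformal blocks collide with one another and with zeros of their residues \cite{JSF}. To our knowledge, no logarithmic condition has been established there for equations of arbitrary order.

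Our aim is to give these conditions for all $p,q,r,s$ and $h$. They are (\ref{bulk}) and (\ref{bdy}) below. For $r\le q$ and $s\le p$, that is, for the Kac table together with its border, we also find the number and rank of all Jordan cells.

The method is to deform the central charge and one external weight independently. The colliding poles then separate into distinct lines in a plane, and on each line the generic theory applies. This kind of reduction to codimension one is familiar from the deformed category $\mathcal O$ \cite{Fiebig}.

In section \ref{sec:def} we set up the deformation and derive a logarithmic condition for any four-point function containing $\Phi_{r,s}$. In section \ref{sec:cond} we solve it for the boundary two-point functions. Section \ref{sec:jordan} deals with the Jordan cells and the boundary operators.

\subsection{Two-Point Functions on the Upper Half-Plane}

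Let $\Phi_h$ be a spinless primary field of weight $h\in\mathbb C$. Let $\Phi_{r,s}$, with $r,s\ge1$, be a Kac field whose null vector at level $rs$ vanishes. With $y_i=\operatorname{Im}z_i$, the method of images \cite{Cardy} gives
\begin{equation}\label{2pt}
\langle\Phi_h(z_1,\bar z_1)\Phi_{r,s}(z_2,\bar z_2)\rangle
=(2y_1)^{-2h}\Big(\frac{1-\xi}{2y_2}\Big)^{2h_{r,s}}G,\qquad
\xi=\Big|\frac{z_1-z_2}{z_1-\bar z_2}\Big|^2 .
\end{equation}
Here $G$ solves the null-vector equation, of order $rs$, of a chiral function $\langle h_\infty|\Phi_{h_1}(1)\Phi_{r,s}(x)|h_0\rangle$. Both limits of interest can be placed at $x=0$:
\begin{equation}\label{limits}
\begin{array}{lll}
\text{bulk limit:}& x=\xi, & (h_0,h_1,h_\infty)=(h,h_{r,s},h),\\
\text{boundary limit:}& x=1-\xi, & (h_0,h_1,h_\infty)=(h_{r,s},h,h).
\end{array}
\end{equation}
A boundary condition selects one solution. As in \cite{Ishimoto}, we study the general solution, and call a limit \emph{logarithmic} if some solution contains $\ln x$.

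\section{The Null-Vector Equation near $c_{p,q}$}\label{sec:def}

In this section $h_0,h_1,h_\infty$ are arbitrary.

\subsection{Exponents, Blocks and Residues}

We write
\begin{equation}
c=1-6(\beta-\beta^{-1})^2,\quad \Delta(P)=\frac{c-1}{24}+P^2,\quad
P_{m,n}=\frac{m\beta-n\beta^{-1}}2,\quad h_{m,n}=\Delta(P_{m,n}),
\end{equation}
and $h_i=\Delta(P_i)$ for $i=0,1,\infty$. The $c_{p,q}$ model has $\beta^2=p/q$ with $p,q$ coprime positive integers. There $P_{m,n}=0$ exactly when $(m,n)\in\Z(q,p)$. A \emph{Kac weight} is any $h_{a,b}$ with $a,b\in\Z$. The \emph{mirror symmetry} $\beta\to1/\beta$ exchanges $p$ with $q$ and the two Kac indices with each other.

Put $[m]=\{1-m,3-m,\dots,m-1\}$ and define
\begin{align}
B_{m,n}(P,P')&=\prod_{i\in[m]}\prod_{j\in[n]}(P+P'+P_{i,j})(P-P'+P_{i,j}),\label{B}\\
A_{m,n}&=-2\prod_{\substack{-m<i\le m,\ -n<j\le n\\ (i,j)\ne(0,0),(m,n)}}2P_{i,j}.\label{A}
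\end{align}
We set $B_{m,n}=1$ if $mn=0$. We use three known facts; see \cite{Ribault} for a review.

\begin{itemize}
\item[(i)] The null-vector equation is Fuchsian, of the form $\sum_{j\ge0}x^jI_j(x\partial_x)G=0$. The $I_j$ are polynomials whose coefficients are polynomial in $\beta^{\pm2},h_0,h_1,h_\infty$. The polynomial $I_0$ is monic of degree $rs$. Its roots, the \emph{exponents}, are $\Delta(P_0+P_{i,j})-h_0-h_{r,s}$ with $(i,j)\in[r]\times[s]$ \cite{FF,Kent}.

\item[(ii)] The coefficients of the conformal block $\F_\Delta=x^{\Delta-h_0-h_{r,s}}(1+f_1x+f_2x^2+\cdots)$ are rational in the parameters, and singular only at $\Delta=h_{m,n}$ with $m,n\ge1$. Away from these values, the blocks with $\Delta=\Delta(P_0+P_{i,j})$ solve the equation \cite{BPZ,FF}.

\item[(iii)] For irrational $\beta^2$ the poles are simple, and
\begin{equation}\label{res}
\mathop{\rm Res}_{\Delta=h_{m,n}}\F_\Delta=R_{m,n}\,\F_{h_{m,-n}},\qquad
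R_{m,n}=\frac{B_{m,n}(P_{r,s},P_0)\,B_{m,n}(P_1,P_\infty)}{A_{m,n}} .
\end{equation}
This is Zamolodchikov's formula \cite{Zam}. The factor $A_{m,n}$ is proved in \cite{Yanagida}, in a form obtained from (\ref{A}) by $j\to-j$.
\end{itemize}

At a regular singular point, formal solutions in powers of $x$ and $\ln x$ converge. We may therefore argue order by order in $x$. Recall also that a repeated exponent always forces a logarithm.

Two cases are immediate. If $r>q$ and $s>p$, then $(i,j)$ and $(i+2q,j+2p)$ give the same exponent, so there is a logarithm. From now on we assume that $r\le q$ or $s\le p$, so that the $rs$ momenta $P_0+P_{i,j}$ are distinct. If $h_0$ is not a Kac weight, then no two of these momenta are opposite and none is a pole of the block. The blocks then form a basis, and there is no logarithm.

\subsection{A Two-Parameter Deformation}\label{sec:links}

It remains to treat $P_0=P_{a_0,b_0}$ with integers $a_0,b_0$. We let $\beta$ and $P_0$ vary and use the local coordinates
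\begin{equation}
\eta=P_{q,p}(\beta),\qquad \delta=P_0-P_{a_0,b_0}(\beta).
\end{equation}
The model of interest is at the origin. The momenta $P_1,P_\infty$ may be any holomorphic functions of $(\delta,\eta)$ with the given values there. For $k\in\Z$, \emph{line $k$} is the zero set of
\begin{equation}
\ell_k=\delta+k\eta=P_0-P_{a_k,b_k},\qquad (a_k,b_k)=(a_0-kq,\ b_0-kp).
\end{equation}

A \emph{channel} is an element $u=(m,n)$ of $(a_0+[r])\times(b_0+[s])$. It has momentum $P_u=P_{m,n}+\delta$, exponent $\lambda_u$ and block $F_u$. Its \emph{labels on line $k$} are $(M,N)=(m-kq,\,n-kp)$, so that $P_u=P_{M,N}+\ell_k$.

Two values $m\ne m'$ with $m+m'=2kq$ form an \emph{$m$-pair} on line $k$. Their labels $\pm M$ satisfy
\begin{equation}\label{pair}
|a_k|+|M|\le r-1 ,
\end{equation}
and line $k$ carries an $m$-pair exactly when $|a_k|\le r-2$. We define $n$-pairs by mirror symmetry.

Two distinct channels have the same exponent at the origin when $(m+m',n+n')\in\Z(q,p)$. Both entries are even and $p,q$ are coprime, so the multiple is even. Hence \emph{exponents coincide exactly when two channels have opposite labels on some line}.

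By (ii) and (iii), the only possible poles of $F_u$ near the origin are simple poles on the lines where $MN>0$. There $\Delta(P_u)-h_{M,N}=\ell_k(2P_{M,N}+\ell_k)$, so
\begin{equation}\label{rho}
\ell_kF_u\big|_{\ell_k=0}=\rho\,\F_{h_{M,-N}},\qquad \rho=\frac{R_{|M|,|N|}}{2P_{M,N}} .
\end{equation}
The left side solves the equation along the line. If it is not identically zero, $h_{M,-N}$ must be the weight of a channel $v$ for all $\beta$. Then $v$ has labels $(-M,N)$ or $(M,-N)$.

Whenever such a channel $v$ exists, we call $u\to v$ a \emph{link}: an $m$-link in the first case and an $n$-link in the second. Thus $F_u$ has poles only along its outgoing links, with residues $\rho_{uv}F_v$, and $F_v$ is regular on the line in question. For a link,
\begin{equation}\label{gap}
\lambda_v-\lambda_u=MN+2(P_v-P_u)\,\ell_k .
\end{equation}

The \emph{order} of a link is the order in $\eta$ of $\rho_{uv}$, restricted to its line, at the origin. It may be negative, and it is $+\infty$ if $\rho_{uv}$ vanishes on the line. By (\ref{A}), the denominator $2P_{M,N}A_{|M|,|N|}$ has a zero of order
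\begin{equation}\label{D}
D=\Big\lfloor\min\Big(\frac{|M|}q,\frac{|N|}p\Big)\Big\rfloor+
\Big\lfloor\min\Big(\frac{|M|-1}q,\frac{|N|-1}p\Big)\Big\rfloor .
\end{equation}
On line $k$, the first factor in the numerator is
\begin{equation}\label{Bline}
B_{|M|,|N|}(P_{r,s},P_0)=\prod_\pm\ \prod_{i\in[|M|]}\ \prod_{j\in[|N|]}P_{r\pm a_k+i,\ s\pm b_k+j}.
\end{equation}
All indices on the right are even. A factor therefore vanishes at the origin exactly when its index pair lies in $2\Z(q,p)$.

We call an $m$-link \emph{short} if $r\le q$, and an $n$-link short if $s\le p$. For a short $m$-link, (\ref{pair}) gives $|M|<q$ and $2\le r\pm a_k+i\le 2q-2$. So $D=0$, and (\ref{Bline}) does not vanish at the origin. With mirror symmetry, every short link has
\begin{equation}\label{short}
\rho_{uv}=B_{|M|,|N|}(P_1,P_\infty)\times(\text{a function holomorphic and nonzero at the origin}).
\end{equation}

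\subsection{The General Logarithmic Condition}

We now show that the orders of the links decide whether there is a logarithm. Assume that the exponents at the origin are distinct.

Suppose first that every link has positive order. We claim that each series coefficient of each $F_u$ is a finite sum
\begin{equation}\label{tame}
g(\delta,\eta)+\sum_k\frac{\eta\,g_k(\eta)}{\ell_k}
\end{equation}
with $g$ and $g_k$ holomorphic. Links raise the exponent by a positive integer, so we may use downward induction on the exponent. For a link $u\to v$ on line $k$, the coefficients of $F_v$ have the form (\ref{tame}) with no pole on that line. Their restrictions to the line are holomorphic in $\eta$, because $\ell_{k'}=(k'-k)\eta$ there. Hence the residue $\rho_{uv}F_v$ is divisible by $\eta$. Subtracting these polar terms from a coefficient of $F_u$ leaves a function without poles, which proves the claim. Now set $\eta=0$ and let $\delta\to0$. Each $F_u$ has a finite limit, and the limits form a basis of solutions without logarithms.

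Conversely, suppose that no solution at the origin contains a logarithm. Restrict to $\delta=t\eta$ with $t\notin\Z$. The $\eta$-derivative of $\lambda_u-\lambda_v$ at the origin is $2t(P_u-P_v)$ plus a constant. After excluding finitely many $t$, it is nonzero for all $u\neq v$. The coefficients of $F_u$ obey
\begin{equation}
I_0(\lambda_u+L)\,f_L=-\sum_{j=1}^LI_j(\lambda_u+L-j)\,f_{L-j},\qquad f_0=1,
\end{equation}
and for $L\ge1$ the factor $I_0(\lambda_u+L)=\prod_v(\lambda_u+L-\lambda_v)$ has at most a simple zero at $\eta=0$. Let $f_0,\dots,f_{L-1}$ be holomorphic in $\eta$. If this factor vanishes at $\eta=0$, so does the right side, since otherwise the Frobenius method would produce a logarithm at level $L$. Thus $f_L$ is holomorphic too.

As a function on the plane, $f_L=g/(\ell_{k_1}\cdots\ell_{k_d})$ with $g$ holomorphic. We have shown that it is bounded on infinitely many lines through the origin, so $g$ vanishes there to order at least $d$. Each residue of $f_L$ therefore vanishes at $\eta=0$. For a link $u\to v$, the residue of $f_{MN}$ is $\rho_{uv}$, so the link has positive order.

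We have obtained the general logarithmic condition:
\begin{equation}\label{general}
\boxed{\text{there is a logarithm}\iff
\text{two exponents coincide, or some link has order}\le0 .}
\end{equation}
Every $\rho$ is an explicit product, so this is a finite count of vanishing factors.

\section{Logarithmic Conditions for the Boundary Two-Point Functions}\label{sec:cond}

By mirror symmetry we may assume $r\le q$ in the derivations of this section. All $m$-links are then short.

We shall need the orders of $n$-links only when there is no $m$-pair. Reversing the sign of $P_0$ reverses all labels and does not change orders, so for a given line we may take $a_k\ge0$. Then $a_k\ge r-1$. The $n$-pairs on that line give channels with labels $(M,\pm N)$, where
\begin{equation}\label{range}
M\in a_k+[r],\qquad 1\le N\le s-1-|b_k|,\qquad N\equiv s+b_k-1\pmod 2 .
\end{equation}
If $M=0$, the two exponents coincide. If $M>0$, the two channels form a link.

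For such a link, all second indices in (\ref{Bline}) are positive. With the lower sign, the first index is at most $2r-2<2q$, so no factor vanishes. With the upper sign, the first index runs from $r+a_k-M+1\le2q$ to $r+a_k+M-1$. Hence (\ref{Bline}) has a zero of order
\begin{equation}\label{Zcount}
Z=\#\{\,j\ge1:\ 2jq\le r+a_k+M-1,\quad |2jp-s-b_k|\le N-1\,\}.
\end{equation}

\subsection{The Bulk Limit}

Let $h$ be a Kac weight. We keep $P_1=P_{r,s}$ and $P_\infty=P_0$ throughout the deformation, so the two factors $B$ in (\ref{res}) are equal. Short links then have order zero, and the links (\ref{range}) have order $2Z-D$.

If there is no pair, (\ref{general}) gives no logarithm. An $m$-pair gives either coinciding exponents or a short link, and hence a logarithm. So does an $n$-pair when $s\le p$. What remains is the case $s>p$ with no $m$-pair.

Call $(a,b)$ \emph{admissible} if $h=h_{a,b}$, $a\ge0$ and $|b|\le s-2$. Up to the sign reversal above, these are the $(a_k,b_k)$ of the lines that carry $n$-pairs. On such a line take the smallest labels, $M=a-r+1$ and $N\in\{1,2\}$. The first inequality in (\ref{Zcount}) becomes $jq\le a$. We therefore get $M=0$ or $Z=0$, and hence a logarithm, whenever
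\begin{equation}\label{suff}
a<q\qquad\text{or}\qquad s+b\not\equiv0,\pm1\pmod{2p}.
\end{equation}

\emph{Suppose that $p\ge3$, or that $p=2$ and $s+b$ is even.} (For $p=2$ this parity depends only on $h$ and $s$.) Since $s>p$, two neighbouring lines carry $n$-pairs, unless $s=p+1$ and $b_0\in p\Z$. In that last case $p\ge3$, and $b=0$ satisfies (\ref{suff}). For two neighbouring lines, either one of them has $|a_k|<q$, or $a_k$ has the same sign on both. In the second case their values of $s+b$ differ by $p$, so they cannot both be $0,\pm1$ modulo $2p$. Thus there is always a logarithm.

\emph{Suppose that $p=1$, or that $p=2$ and $s+b$ is odd.} By (\ref{suff}), there is a logarithm if some admissible $(a,b)$ has $a<q$. Assume that none has. Then $M\ge a-r+1>0$ on every line that carries a pair, so the exponents are distinct.

Take a link on an admissible line and put $J=\lfloor a/q\rfloor\ge1$. Since $(a-Jq,b-Jp)$ is not admissible, $b-Jp\le1-s$. In the present case $p$ divides $N$, so the second inequality in (\ref{Zcount}) has exactly $N/p$ solutions $j$, all positive. By (\ref{range}) they obey
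\begin{equation}
2jp\le s+b+N-1\le2(s-1+b)\le2Jp .
\end{equation}
Hence $2jq\le2a\le r+a+M-1$, and $Z=N/p$. Since $D\le2N/p-1$, the link has positive order. So there is no logarithm.

We now collect the cases and restore mirror symmetry. \textbf{The bulk limit is logarithmic if and only if one of the following holds:}
\begin{equation}\label{bulk}
\boxed{\begin{array}{ll}
\text{(a)}& r>q\text{ and }s>p;\\[2pt]
\text{(b)}& h=h_{a,b}\text{ for some integers }a,b\text{ with }|a|\le r-2,\\
&\text{where also }|b|<p\text{ if }q=1,\text{ or if }q=2\text{ and }a+r\text{ is odd};\\[2pt]
\text{(c)}& h=h_{a,b}\text{ for some integers }a,b\text{ with }|b|\le s-2,\\
&\text{where also }|a|<q\text{ if }p=1,\text{ or if }p=2\text{ and }b+s\text{ is odd}.
\end{array}}
\end{equation}
The extra requirement in (b) never applies when $r\le q$, and the one in (c) never applies when $s\le p$. This agrees with what we found for short links.

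\subsection{The Boundary Limit}

Now $(a_0,b_0)=(r,s)$, and the channels have odd $m,n$ with $1\le m\le2r-1$ and $1\le n\le2s-1$. We keep $P_1=P_\infty=P$ constant, where $\Delta(P)=h$ at the origin. For $M,N>0$,
\begin{equation}\label{BPP}
B_{M,N}(P,P)=\prod_{i\in[M]}\prod_{j\in[N]}P_{i,j}\,(2P+P_{i,j}).
\end{equation}
On a line with even $k$ both labels are odd, so (\ref{BPP}) contains $P_{0,0}=0$. These links have infinite order.

On a line with odd $k$, we have $(i,j)\equiv(q,p)$ modulo $2$. A factor $P_{i,j}$ vanishes at the origin exactly when $(i,j)$ is an odd multiple of $(q,p)$. Writing $(i,j)=(q-2a,p-2b)$, we see that some factor $2P+P_{i,j}$ vanishes there exactly when
\begin{equation}\label{zero}
h=h_{a,b}\quad\text{for some }a,b\text{ with}\quad |2a-q|<|M|,\quad|2b-p|<|N| .
\end{equation}

\emph{Line $1$.} Since $0<m+m'<4q$, this is the only line with $m$-pairs or coinciding exponents. It carries an $m$-pair exactly when $q\ge2$ and $2r\ge q+2$. It carries an $n$-pair exactly when $p\ge2$ and $2s\ge p+2$.

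On this line $|M|<q$, so $D=0$ and no factor $P_{i,j}$ of (\ref{BPP}) vanishes. The $m$-links are short. If there is no $m$-pair, the $n$-links have $Z=0$, because $r+a_1=q$ after sign reversal. In both cases the order is positive if (\ref{zero}) holds and zero otherwise.

Suppose that line $1$ carries an $n$-pair. If $2r>q$, the labels $M$ include zero or two opposite values, so two exponents coincide. If $2r\le q$, there is no $m$-pair and the exponents are distinct. Among the links, the smallest $|M|$ is then $q-2r+1$. The smallest $|N|$ is $1$ for even $p$ and $2$ for odd $p$. Hence line $1$ produces a logarithm unless
\begin{equation}\label{exc}
h=h_{a,b}\quad\text{with}\quad |2b-p|\le1,\quad r\le a\le q-r .
\end{equation}
This statement includes the case $2r>q$, where (\ref{exc}) is empty. The same argument, with the indices exchanged, applies to an $m$-pair.

\emph{Lines $k\ge3$ with $k$ odd.} We show that these lines produce no logarithm if line $1$ produces none. A pair on such a line requires $s>p$. Then there is no $m$-pair, since it would give coinciding exponents, and so $2r\le q+1$. Moreover, either $p=1$ or (\ref{exc}) holds.

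After sign reversal, $(a_k,b_k)=(kq-r,kp-s)$, and a link has
\begin{equation}
M\ge(k-1)q,\qquad 0<N<kp,\qquad N\equiv p+1\pmod2 .
\end{equation}
Let $e=\lfloor(N-1)/p\rfloor$. There are $2\lceil e/2\rceil$ odd integers $j'$ with $|j'|p\le N-1$. All of them have $|j'|\le k-2$, and hence $|j'|q<M$. Each gives a vanishing factor $P_{j'q,j'p}$ in (\ref{BPP}). Each also gives a solution $j=(j'+k)/2$ in (\ref{Zcount}). Therefore
\begin{equation}\label{ordb}
\ord\rho\ \ge\ 4\lceil e/2\rceil-D,\qquad D\le\lfloor N/p\rfloor+e\le2e+1 .
\end{equation}
If $e$ is odd, the order is positive. This covers $p=1$, where $N$ is even and $e=N-1$. If $e$ is even, parity excludes $N=(e+1)p$, so $D\le2e$ and the bound (\ref{ordb}) is nonnegative. In this case (\ref{exc}) holds, and it implies (\ref{zero}). That supplies one more vanishing factor, and the order is again positive.

Restoring mirror symmetry, we conclude that \textbf{the boundary limit is logarithmic if and only if one of the following holds:}
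\begin{equation}\label{bdy}
\boxed{\begin{array}{ll}
\text{(a)}& r>q\text{ and }s>p;\\[2pt]
\text{(b)}& q\ge2,\quad 2r\ge q+2,\quad h\notin\{h_{a,b}:\ |2a-q|\le1,\ s\le b\le p-s\};\\[2pt]
\text{(c)}& p\ge2,\quad 2s\ge p+2,\quad h\notin\{h_{a,b}:\ |2b-p|\le1,\ r\le a\le q-r\}.
\end{array}}
\end{equation}

\subsection{The Field $\Phi_{1,2}$ and an Example at $c_{2,1}=-2$}

For $(r,s)=(1,2)$ and $p\ge2$, condition (\ref{bulk}) says that $h=h_{a,b}$ with $p\mid b$. Condition (\ref{bdy}) says that $p=2$ and $h\ne h_{a,1}$ for $0<a<q$. Under the assumptions of \cite{Ishimoto}, these are the conditions found there.

For a direct check outside the Kac table, take $\Phi_{1,3}$ at $(p,q)=(2,1)$. Its null vector is $(L_{-1}^2-2L_{-2})L_{-1}\Phi_{1,3}$, and the solutions are
\begin{equation}
G=1,\qquad G=\int^\xi\frac{\zeta^{\pm\theta-1/2}}{1-\zeta}\,d\zeta,\qquad \theta^2=2h+\tfrac14 .
\end{equation}
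There is a logarithm at $\xi=1$ for every $h$, as (\ref{bdy}) requires. At $\xi=0$ there is one exactly when $\theta\in\frac12+\Z$ or $\theta=0$. For $h=h_{a,b}$ we have $\theta=a-b/2$, so this is (\ref{bulk})(c), including its extra requirement.

\section{Jordan Cells and Logarithmic Boundary Operators}\label{sec:jordan}

In this section $r\le q$ and $s\le p$. We find the Jordan form of $S=\partial/\partial\ln x$, which differentiates the explicit logarithms in a solution. It is the nilpotent part of the generator of the monodromy at $x=0$. A cell of rank $n$ gives a solution containing $\ln^{n-1}x$.

\subsection{A Basis of Solutions}

Let $h_0$ be a Kac weight, and let $h_1,h_\infty$ be arbitrary. We abbreviate $B_{m,n}=B_{m,n}(P_1,P_\infty)$ at the origin.

The values of $m$ differ by less than $2q$, so each belongs to at most one pair. The same holds for $n$. The channels therefore split into \emph{clusters} $I\times J$, where each of $I,J$ is a pair or an unpaired value. Links and coinciding exponents stay within a cluster. All links are short, so (\ref{short}) applies.

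Put $e_u=\lambda_u-\lambda_u(0)$ and write $x^{\lambda_u}=x^{\lambda_u(0)}\exp(e_u\ln x)$, so that $SF_u=e_uF_u$. We call a combination of blocks \emph{regular} if the coefficient of each power of $x$ has no pole on any line. It is then holomorphic at the origin. Its value there is a solution, and taking this value commutes with $S$. When we compute $S$ at the origin, we may subtract from it any holomorphic function that vanishes there.

For each channel we construct one regular combination. Its leading term at the origin is proportional to $x^{\lambda_u}$, or to $x^{\lambda_u}\ln x$ for the second of two coinciding exponents. These leading terms are independent, so the combinations form a basis.

\paragraph{One channel.} The block $F_u$ is regular and gives a cell of rank one.

\paragraph{Two channels.} Let $\ell=0$ be the line of the pair, and let $u$ have labels $(M,N)$ on it with $MN\ge0$. If $MN=0$, both blocks are regular and they agree on the line. Then $F_v$ and $(F_u-F_v)/\ell$ form a cell of rank two. If $MN>0$, then $F_v$ and $E_u=F_u-\rho F_v/\ell$ are regular, and (\ref{gap}) gives
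\begin{equation}\label{rank2}
SE_u=2\rho\,(P_u-P_v)\,F_v
\end{equation}
at the origin. In both cases the ranks are $(2)$ if $B_{|M|,|N|}\ne0$, and $(1,1)$ otherwise.

\paragraph{Four channels on one line.} Let the labels be $(\pm\mu,\pm\nu)$, with $0<\mu<q$ and $0<\nu<p$. The momenta $P_\pm=P_{\mu,\pm\nu}$ are nonzero. The construction here is a chiral version of one in \cite{NR}. With $\rho=R_{\mu,\nu}/2P_+$, define
\begin{equation}
H(\omega)=\F_{\Delta(P_-+\omega)},\qquad
K(\omega)=\F_{\Delta(P_++\omega)}-\frac{\rho}{\omega}H(\omega).
\end{equation}
By (iii), both are holomorphic near $\omega=0$ when $\beta^2$ is irrational. The four channels correspond to $\omega=\pm\ell$. Put
\begin{equation}
H_0=\frac{H(\ell)+H(-\ell)}2,\qquad H_1=\frac{H(\ell)-H(-\ell)}{2\ell},
\end{equation}
and define $K_0,K_1$ in the same way. These combinations have no pole on $\ell=0$, and the cluster has no other line. They are therefore regular.

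At $\omega=\pm\ell$, up to a common term that vanishes at the origin, $S$ multiplies the block of momentum $P_\pm+\omega$ by $2P_\pm\omega$. With $\kappa=2\rho(P_+-P_-)$, we obtain at the origin
\begin{equation}\label{rank3}
\begin{gathered}
SH_0=0,\qquad SH_1=2P_-H_0,\qquad SK_0=\kappa H_0,\qquad SK_1=2P_+K_0+\kappa H_1,\\
S^2K_1=4\rho\,(P_+^2-P_-^2)H_0=-4\mu\nu\rho\,H_0 .
\end{gathered}
\end{equation}
The image of $S$ has dimension two. The ranks are $(3,1)$ if $B_{\mu,\nu}\ne0$, and $(2,2)$ otherwise.

\paragraph{Four channels on two lines.} This case has no counterpart at generic central charge. Let $m_\pm=kq\pm\mu$ and $n_\pm=k'p\pm\nu$. After a sign reversal if necessary, $d=k-k'>0$. We use $\ell=\ell_k$ and $\ell'=\ell_{k'}$ as coordinates, and name the channels
\[
T=(m_-,n_+),\qquad U=(m_+,n_+),\qquad V=(m_-,n_-),\qquad W=(m_+,n_-).
\]
The links, their lines and their factors in (\ref{short}) are
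\begin{equation}\label{diamond}
\begin{array}{c|cccc}
\text{link}& T\to U& V\to W& T\to V& U\to W\\ \hline
\text{line}&\ell&\ell&\ell'&\ell'\\
\text{factor}&B_{\mu,dp-\nu}&B_{\mu,dp+\nu}&B_{dq-\mu,\nu}&B_{dq+\mu,\nu}
\end{array}
\end{equation}

Put $\sigma_U=\rho_{TU}\rho_{UW}$ and $\sigma_V=\rho_{TV}\rho_{VW}$. The product $\ell\ell'F_T$ is regular. Its value at the origin is $\sigma_UF_W$ when computed along $\ell=0$, and $\sigma_VF_W$ when computed along $\ell'=0$. So $\sigma_U(0,0)=\sigma_V(0,0)$, and the holomorphic function
\begin{equation}\label{sigma}
\sigma(\ell,\ell')=\sigma_U(\ell,0)+\sigma_V(0,\ell')-\sigma_U(0,0)
\end{equation}
equals $\sigma_V$ on $\ell=0$ and $\sigma_U$ on $\ell'=0$. By (\ref{rho}), all residues cancel in
\begin{equation}
\begin{gathered}
E_W=F_W,\qquad E_U=F_U-\frac{\rho_{UW}}{\ell'}F_W,\qquad E_V=F_V-\frac{\rho_{VW}}{\ell}F_W,\\
E_T=F_T-\frac{\rho_{TU}}{\ell}F_U-\frac{\rho_{TV}}{\ell'}F_V+\frac{\sigma}{\ell\ell'}F_W .
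\end{gathered}
\end{equation}

By (\ref{gap}), $e_U-e_T=e_W-e_V=\alpha\ell$ and $e_V-e_T=e_W-e_U=\alpha'\ell'$, where $\alpha=2\mu\beta$ and $\alpha'=2\nu/\beta$. At the origin this gives
\begin{equation}\label{rank3b}
\begin{gathered}
SE_W=0,\qquad SE_U=-\alpha'\rho_{UW}E_W,\qquad SE_V=-\alpha\rho_{VW}E_W,\\
SE_T=-\alpha\rho_{TU}E_U-\alpha'\rho_{TV}E_V+\tau E_W,\qquad S^2E_T=8\mu\nu\,\sigma E_W ,
\end{gathered}
\end{equation}
where $\tau=\alpha(\sigma-\sigma_U)/\ell'+\alpha'(\sigma-\sigma_V)/\ell$ is holomorphic.

By (\ref{B}), the polynomial $B_{\mu,dp-\nu}$ divides $B_{\mu,dp+\nu}$, and $B_{dq-\mu,\nu}$ divides $B_{dq+\mu,\nu}$. At the origin, $\rho_{VW}\ne0$ therefore implies $\rho_{TU}\ne0$, and $\rho_{UW}\ne0$ implies $\rho_{TV}\ne0$. There are four cases.
\begin{itemize}
\item If $\rho_{UW}$ and $\rho_{VW}$ are both nonzero, then $\sigma\ne0$. The ranks are $(3,1)$.
\item If exactly one of them is nonzero, then $\sigma=0$ and the image of $S$ has dimension two. The ranks are $(2,2)$.
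\item If both vanish, but $\rho_{TU}$ or $\rho_{TV}$ does not, the ranks are $(2,1,1)$.
\item If all four vanish, then $\sigma_U$, $\sigma_V$ and $\sigma$ vanish to second order, so $\tau=0$ at the origin. The ranks are $(1,1,1,1)$.
\end{itemize}
This determines the Jordan form for arbitrary $h_0,h_1,h_\infty$. In particular, no power higher than $\ln^2x$ occurs.

\subsection{Squared Logarithms in the Two-Point Functions}

By (\ref{pair}), the numbers of $m$-pairs and of $n$-pairs are
\begin{equation}
X=\sum_{k\in\Z}\max\Big(0,\Big\lfloor\frac{r-|a_0-kq|}2\Big\rfloor\Big),\qquad
Y=\sum_{k\in\Z}\max\Big(0,\Big\lfloor\frac{s-|b_0-kp|}2\Big\rfloor\Big).
\end{equation}
If no factor $B$ vanishes, the nontrivial cells are exactly
\begin{equation}\label{count}
\boxed{XY\ \text{cells of rank three},\qquad X(s-2Y)+Y(r-2X)\ \text{cells of rank two}.}
\end{equation}

In the bulk limit, $h=h_{a_0,b_0}$. The factors $B$ equal (\ref{Bline}), which is nonzero for short links, so (\ref{count}) always holds. Hence $\ln^2\xi$ appears exactly when
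\begin{equation}
h=h_{a,b}\quad\text{with}\quad\operatorname{dist}(a,q\Z)\le r-2,\quad\operatorname{dist}(b,p\Z)\le s-2 .
\end{equation}

In the boundary limit, $(a_0,b_0)=(r,s)$ and all pairs lie on line $1$. The clusters are labelled by $(\mu,\nu)=(|m-q|,|n-p|)$, with $\mu<q$ and $\nu<p$. By (\ref{zero}), the count (\ref{count}) holds unless $h=h_{a,b}$ with $0<a<q$ and $0<b<p$. For such $h$, the ranks change in exactly those clusters with $\mu>|2a-q|$ and $\nu>|2b-p|$: there $(2)$ becomes $(1,1)$, and $(3,1)$ becomes $(2,2)$. Taking the smallest paired $\mu$ and $\nu$, we find that $\ln^2(1-\xi)$ appears exactly when
\begin{equation}
2r\ge q+2,\qquad2s\ge p+2,\qquad h\notin\{h_{a,b}:\ |2a-q|\le1,\ |2b-p|\le1\}.
\end{equation}

\subsection{The Boundary Operators and an Example at $c_{3,2}=0$}

Near the boundary, $x=1-\xi=4y_1y_2/|z_1-\bar z_2|^2$. The channel $(m,n)$ describes a boundary operator of dimension $h_{m,n}$, and contributes $(2y_1)^{-2h}(2y_2)^{-2h_{r,s}}x^{h_{m,n}}$ to (\ref{2pt}). For a cluster with $\mu\nu>0$, the solutions $E_u$ and $K_1/2P_+$ replace this power of $x$ by
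\begin{equation}
\begin{array}{ll}
x^{h_{\mu,\nu}}\big(1+\dots+\gamma\,x^{\mu\nu}\ln x+\dots\big)&\text{(two channels)},\\[3pt]
x^{h_{\mu,\nu}}\big(\ln x+\dots+\gamma\,x^{\mu\nu}\ln^2x+\dots\big)&\text{(four channels)}.
\end{array}
\end{equation}
From (\ref{rank2}) and (\ref{rank3}),
\begin{equation}\label{gamma}
\gamma=\frac{B_{\mu,\nu}(P_{r,s},P_{r,s})\,B_{\mu,\nu}(P,P)}{A_{\mu,\nu}}\times
\begin{cases}
2\mu p/(\mu p-\nu q)&\text{for an $m$-pair},\\
-2\nu q/(\mu p-\nu q)&\text{for an $n$-pair},\\
-2pq\,\mu\nu/(\mu p-\nu q)^2&\text{for four channels}.
\end{cases}
\end{equation}
This has the structure of the relations in \cite{KW,Ishimoto}: one factor for each bulk field, and one constant for the logarithmic boundary operators. Here all three are explicit. The three ratios on the right are $1/\kappa^+$, $1/\kappa^-$ and $1/(2\kappa^0)$, in terms of the parameters found at generic central charge in \cite{NR}. The derivation above shows that they remain valid at $c_{p,q}$ in this range.

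For an example, take $(p,q)=(3,2)$ and $(\mu,\nu)=(1,2)$. The boundary dimensions are $h_{1,2}=0$ and $h_{1,-2}=2$. Here $A_{1,2}=-20/9$ and $B_{1,2}(P,P)=-2h/3$, so the first fraction in (\ref{gamma}) is $-h\,h_{r,s}/5$. This gives
\begin{equation}
\gamma=\frac{h\,h_{1,3}}{-5/8}\ \ \text{for }\Phi_{1,3},\qquad
\gamma=\frac{h\,h_{2,1}}{5/6}\ \ \text{for }\Phi_{2,1},\qquad
\gamma=-\frac h5\ \ \text{for }\Phi_{2,3}.
\end{equation}
The first two reproduce the known couplings $-5/8$ and $5/6$ of percolation and dilute polymers \cite{MR,VJS}. The third belongs to a sixth-order equation, with $h_{2,3}=-1/24$. Its cells have ranks $(3,2,1)$ for $h\ne0$ and $(2,2,2)$ for $h=0$. One of its solutions is
\begin{equation}
\langle\Phi_h\Phi_{2,3}\rangle=(2y_1)^{-2h}(2y_2)^{1/12}\Big(\ln x+\dots-\frac h5\,x^2\ln^2x+\dots\Big).
\end{equation}

\section{Conclusions and Remarks}

Conditions (\ref{bulk}) and (\ref{bdy}) decide, for every $c_{p,q}$ model, every Kac field and every weight $h$, whether the general solution for $\langle\Phi_h\Phi_{r,s}\rangle$ is logarithmic in either limit. They follow from (\ref{general}), which applies to any chiral four-point function with a degenerate field. For $r\le q$ and $s\le p$, section \ref{sec:jordan} gives a basis of solutions and all its Jordan cells.

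The two limits behave differently. When $r\le q$ or $s\le p$, a bulk logarithm requires $h$ to be a Kac weight. A boundary logarithm occurs either for no $h$ or for all but finitely many, and the exceptions lie in the middle rows or columns of the minimal Kac table.

Three points about the scope should be made. First, we imposed only the null vector of $\Phi_{r,s}$. If the other field is $\Phi_{a,b}$ with $a\ge r$ and $b\ge s$, its null vector adds no constraint. Indeed, at irrational $\beta^2$ the fusion rules allow all $rs$ channels. The operator of order $rs$ is then a right factor of the one of order $ab$, and this persists at $c_{p,q}$ by continuity. For other $(a,b)$, the second equation may remove some solutions.

Second, we have not determined which solution a given boundary state selects. A particular boundary condition may set the coefficient of a logarithm to zero.

Third, outside the range $r\le q$, $s\le p$ we have decided whether logarithms exist, but we have not found their Jordan form. The bound $\ln^2x$ does not hold there in general. By fact (i), some exponent has multiplicity at least $1+\lfloor\min((r-1)/q,(s-1)/p)\rfloor$, so arbitrarily high powers occur. The full Jordan form in that range is left open.

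\begin{thebibliography}{99}
\bibitem{Gurarie} V.~Gurarie, \emph{Logarithmic operators in conformal field theory}, Nucl.\ Phys.\ B410 (1993) 535.
\bibitem{BPZ} A.~A.~Belavin, A.~M.~Polyakov and A.~B.~Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nucl.\ Phys.\ B241 (1984) 333.
\bibitem{KW} I.~I.~Kogan and J.~F.~Wheater, \emph{Boundary logarithmic conformal field theory}, hep-th/0003184.
\bibitem{Ishimoto} Y.~Ishimoto, \emph{Two-point functions and logarithmic boundary operators in boundary logarithmic conformal field theories}, hep-th/0405237.
\bibitem{EF} H.~Eberle and M.~Flohr, \emph{Virasoro representations and fusion for general augmented minimal models}, hep-th/0604097.
\bibitem{Nakano} H.~Nakano, \emph{Projective covers of the simple modules for the triplet $W$-algebra $\mathcal W_{p_+,p_-}$}, arXiv:2305.12448.
\bibitem{MS} R.~McRae and V.~Sopin, \emph{Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge}, arXiv:2302.08907.
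\bibitem{FK} S.~M.~Flores and P.~Kleban, \emph{A solution space for a system of null-state partial differential equations 4}, arXiv:1405.2747.
\bibitem{GV} G.~Gori and J.~Viti, \emph{Four-point boundary connectivities in critical two-dimensional percolation from conformal invariance}, arXiv:1806.02330.
\bibitem{VJS} R.~Vasseur, J.~L.~Jacobsen and H.~Saleur, \emph{Indecomposability parameters in chiral logarithmic conformal field theory}, Nucl.\ Phys.\ B851 (2011) 314.
\bibitem{SV} R.~Santachiara and J.~Viti, \emph{Local logarithmic correlators as limits of Coulomb gas integrals}, arXiv:1311.2055.
\bibitem{NR} R.~Nivesvivat and S.~Ribault, \emph{Logarithmic CFT at generic central charge: from Liouville theory to the $Q$-state Potts model}, arXiv:2007.04190.
\bibitem{JSF} N.~Javerzat, R.~Santachiara and O.~Foda, \emph{Notes on the solutions of Zamolodchikov-type recursion relations in Virasoro minimal models}, arXiv:1806.02790.
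\bibitem{Fiebig} P.~Fiebig, \emph{Sheaves on moment graphs and a generalization of Verma flags}, Adv.\ Math.\ 217 (2008) 683.
\bibitem{Cardy} J.~L.~Cardy, \emph{Conformal invariance and surface critical behavior}, Nucl.\ Phys.\ B240 (1984) 514.
\bibitem{Ribault} S.~Ribault, \emph{Exactly solvable conformal field theories}, arXiv:2411.17262.
\bibitem{FF} B.~L.~Feigin and D.~B.~Fuchs, \emph{Representations of the Virasoro algebra}, in \emph{Representation of Lie Groups and Related Topics}, Gordon and Breach (1990) 465.
\bibitem{Kent} A.~Kent, \emph{Projections of Virasoro singular vectors}, Phys.\ Lett.\ B278 (1992) 443.
\bibitem{Zam} Al.~B.~Zamolodchikov, Commun.\ Math.\ Phys.\ 96 (1984) 419; Theor.\ Math.\ Phys.\ 73 (1987) 1088.
\bibitem{Yanagida} S.~Yanagida, \emph{Norm of logarithmic primary of Virasoro algebra}, arXiv:1010.0528.
\bibitem{MR} P.~Mathieu and D.~Ridout, \emph{From percolation to logarithmic conformal field theory}, Phys.\ Lett.\ B657 (2007) 120.
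\end{thebibliography}

\end{document}
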